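\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Iso}{Iso}

\title[A short proof of Komura's theorem]{A short proof of Komura's theorem on
*-homomorphisms between groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{22A22, 46L05}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Komura's theorem, which recovers a
closed invariant set, a groupoid homomorphism and a cocycle from a suitable
*-homomorphism between reduced C*-algebras of \'etale groupoids.
We read these data off from the identity
$\varphi(f)^*\varphi(f)=\varphi(f^*f)$ for functions $f$ supported in a
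bisection. The proof uses Gelfand duality and the convolution formula, and
needs no normalizers, slices, inverse semigroup actions or groupoids of germs.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with maps between the reduced C*-algebras of \'etale
groupoids, which go back to Renault \cite{Renault80}.
An effective \'etale groupoid $G$ can be reconstructed from the inclusion
$C_0(G^{(0)})\subset C^*_r(G)$. This was shown by Renault \cite{Renault08} in
the second countable case (see \cite{Raad} for the general case).
Matui described the automorphisms of such inclusions by groupoid automorphisms
and cocycles in \cite[Proposition 5.7]{Matui}.
Komura \cite{Komura} went beyond isomorphisms. He treated every *-homomorphism
$\varphi\colon C^*_r(G)\to C^*_r(H)$ that maps $C_0(G^{(0)})$ onto an ideal of
$C_0(H^{(0)})$, where $H$ is effective and $G$ is arbitrary.
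His main theorem, stated below as Theorem \ref{thm:main}, says that $\varphi$
restricts a function to a closed subgroupoid $G_F$, multiplies it by a cocycle
and pushes it forward along a groupoid homomorphism $\Phi\colon G_F\to H$.
Our purpose is to give a direct proof of the whole of this theorem.

We first recall how it is proved in \cite{Komura}.\footnote{Our comparisons
refer to the arXiv version of \cite{Komura}.}
For an open bisection $U\subset G$, one shows that $\varphi(C_0(U))$ is closed,
is a $C_0(H^{(0)})$-bimodule and consists of normalizers. It is therefore a
slice in the sense of Exel \cite{Exel11}.
Slices correspond to open bisections by \cite[Corollary 2.1.6]{Komura22}, a
result that rests on Renault's description of normalizers
\cite[Proposition 4.8]{Renault08}.
This yields a homomorphism between inverse semigroups of bisections, which is
shown to descend to a quotient and to be compatible with the actions on the unit
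spaces. One then obtains $\Phi$ by identifying $G_F$ and $H$ with groupoids of
germs \cite[Proposition 5.4]{Exel08}. The cocycle is constructed afterwards.

Our proof replaces this chain by one lemma.
We evaluate $\varphi(f)^*\varphi(f)=\varphi(f^*f)$ at a unit of $H$
\emph{before} anything is known about the support of $\varphi(f)$.
The left hand side is a sum of squares, while the right hand side is a single
square $|f(\alpha)|^2$ or zero.
Hence each functional $f\mapsto\varphi(f)(\delta)$ on $C_0(U)$ is a multiple of
the evaluation at a point $\alpha$.
When the multiple is nonzero, $\delta$ is $\Phi(\alpha)$ and the multiple is the
value of the cocycle at $\alpha$.
Thus the formula for $\varphi$ comes first, and the invariance of $F$ and the
properties of $\Phi$ and of the cocycle are deduced from it.
None of the results quoted in the previous paragraph is used.

Several ingredients come from earlier work.
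The set $F$, the map $\sigma$ between the unit spaces and the expression of the
cocycle as a ratio are those of \cite{Komura}, where $\varphi(f^*f)$ is also
used to compute $\|\varphi(f)\|$ and the modulus of the cocycle.
Our set $W_U$ is a union of open supports, as in the proof of
\cite[Theorem 2.1.2]{Komura22}.
We apply effectiveness by the standard argument behind
\cite[Proposition 4.8]{Renault08} (see also \cite{BiceClark}).
Recognizing a weighted composition operator from point evaluations is familiar
from theorems of Banach--Stone type, which Cordeiro \cite{Cordeiro} applied to
isomorphisms of groupoid algebras.
We also mention the groupoid descriptions, due to Li \cite{Li} and Taylor
\cite{Taylor}, of *-homomorphisms between Cartan pairs that preserve
normalizers and conditional expectations.
Their hypotheses differ from Komura's: for example, the trivial representation
$C^*_r(\Z)\to\C$ is covered by Theorem \ref{thm:main} but is not such a map.

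The rest of the paper has two sections.
Section \ref{sec:prelim} fixes notation and lists the standard facts that we
use. In Section \ref{sec:main}, we state the theorem, describe $\varphi$ on a
single bisection (Lemma \ref{lem:local}) and then glue these descriptions.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard, and \cite{Sims} is a general
reference. No countability assumption is made.

\subsection{\'Etale groupoids}

By an \'etale groupoid we mean a locally compact Hausdorff groupoid $G$ whose
domain and range maps $d,r\colon G\to G^{(0)}$ are local homeomorphisms.
We write $G_x=d^{-1}(x)$ for $x\in G^{(0)}$ and $G_F=d^{-1}(F)$ for
$F\subset G^{(0)}$. We call $F$ invariant if $r(G_F)\subset F$.
If $F$ is closed and invariant, then $G_F$ is a closed \'etale subgroupoid of
$G$. A cocycle is a groupoid homomorphism into the circle group $\T$.

Let $\Bis(G)$ be the set of open bisections, that is, open subsets of $G$ on
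which $d$ and $r$ are injective.
It is a basis for the topology, contains $G^{(0)}$ and is closed under products
and inverses. In particular, the product of two open subsets of $G$ is open.
We call $G$ effective if every open subset of $G$ contained in
$\Iso(G)=\{\alpha\in G\mid d(\alpha)=r(\alpha)\}$ is contained in $G^{(0)}$.

\subsection{Groupoid C*-algebras}

The C*-algebra $C^*_r(G)$ is the completion of the convolution algebra $C_c(G)$
in its regular representations on the spaces $\ell^2(G_x)$.
We treat its elements as functions by means of the following fact.

\begin{prop}[{\cite[Proposition II.4.2]{Renault80}, see also
\cite[Section 2]{Raad}}]\label{prop:functions}
The identity map of $C_c(G)$ extends to an injective contractive linear map
$C^*_r(G)\to C_0(G)$. For $a,b\in C^*_r(G)$ and $\gamma\in G$, we have
\[
(ab)(\gamma)=\sum_{\beta\in G_{d(\gamma)}}a(\gamma\beta^{-1})b(\beta),
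\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.
\]
\end{prop}

We need two special cases. For $x\in G^{(0)}$ and composable
$\alpha,\beta\in G$,
\begin{align}
(a^*a)(x)&=\sum_{\gamma\in G_x}|a(\gamma)|^2, \label{eq:square}\\
(ab)(\alpha\beta)&=a(\alpha)b(\beta)
\quad\text{if $b$ vanishes on $G_{d(\beta)}\setminus\{\beta\}$.}
\label{eq:product}
\end{align}

For $U\in\Bis(G)$, the reduced norm on $C_c(U)$ is the supremum norm, so
$C_0(U)\subset C^*_r(G)$, where functions are extended by zero.
We have $C_0(U)C_0(V)\subset C_0(UV)$ for $U,V\in\Bis(G)$, and
$f^*f\in C_0(G^{(0)})$ for $f\in C_0(U)$.
Also, $(ha)(\gamma)=h(r(\gamma))a(\gamma)$ for $h\in C_0(G^{(0)})$ and
$a\in C^*_r(G)$.
By partitions of unity, the spaces $C_c(U)$ span $C_c(G)$.

Let $F\subset G^{(0)}$ be closed and invariant.
By Tietze's theorem, the restriction maps $C_c(G)\to C_c(G_F)$ and
$q_U\colon C_0(U)\to C_0(U\cap G_F)$ are surjective.
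The former extends to a *-homomorphism $q\colon C^*_r(G)\to C^*_r(G_F)$, and the
latter is contractive.

\section{Main theorem}\label{sec:main}

\subsection{The description of *-homomorphisms}

We shall prove the following result.

\begin{thm}[Komura \cite{Komura}]\label{thm:main}
Let $G$ and $H$ be \'etale groupoids with $H$ effective, and let
$\varphi\colon C^*_r(G)\to C^*_r(H)$ be a *-homomorphism that maps
$C_0(G^{(0)})$ onto an ideal of $C_0(H^{(0)})$.
Then there are a closed invariant set $F\subset G^{(0)}$, a groupoid
homomorphism $\Phi\colon G_F\to H$ and a continuous cocycle $c\colon G_F\to\T$
with the following properties.
\begin{enumerate}
\item[(a)] The map $\Phi$ is a local homeomorphism. For every $U\in\Bis(G)$, it
restricts to a homeomorphism $\Phi_U$ of $U\cap G_F$ onto an open bisection of
$H$. In particular, it maps $F$ homeomorphically onto an open subset of
$H^{(0)}$.
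\item[(b)] For every $U\in\Bis(G)$, we have
$\varphi|_{C_0(U)}=\varphi_{\Phi,c,U}\circ q_U$, where
$\varphi_{\Phi,c,U}\colon C_0(U\cap G_F)\to C_0(\Phi(U\cap G_F))$ is the linear
isometric isomorphism given by
\[
\varphi_{\Phi,c,U}(f)(\delta)=c(\Phi_U^{-1}(\delta))f(\Phi_U^{-1}(\delta)).
\]
\item[(c)] If $\varphi=\widetilde{\varphi}\circ q$ for a *-homomorphism
$\widetilde{\varphi}\colon C^*_r(G_F)\to C^*_r(H)$, then
\[
\widetilde{\varphi}(f)(\delta)
=\sum_{\alpha\in\Phi^{-1}(\{\delta\})}c(\alpha)f(\alpha)
\qquad(f\in C_c(G_F),\ \delta\in H).
\]
\end{enumerate}
\end{thm}

From now on, $G$, $H$ and $\varphi$ are as in the theorem.
The restriction of $\varphi$ to $C_0(G^{(0)})$ has kernel
$C_0(G^{(0)}\setminus F)$ for a closed set $F\subset G^{(0)}$.
Its image is a closed ideal, hence equals $C_0(Y)$ for an open set
$Y\subset H^{(0)}$.
By Gelfand duality, the induced isomorphism $C_0(F)\cong C_0(Y)$ comes from a
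homeomorphism $\sigma\colon F\to Y$. That is, for all $h\in C_0(G^{(0)})$,
\begin{equation}\label{eq:units}
\varphi(h)(\sigma(x))=h(x)\quad(x\in F),
\qquad \varphi(h)=0\ \text{ outside } Y.
\end{equation}
For $U\in\Bis(G)$, put $U_F=U\cap G_F$ and
\[
W_U=\{\delta\in H\mid \varphi(f)(\delta)\neq0\text{ for some }f\in C_0(U)\}.
\]
The set $W_U$ is open, because each $\varphi(f)$ is a continuous function.

\begin{lem}\label{lem:local}
Let $U\in\Bis(G)$. Then $r(U_F)\subset F$, and there are a homeomorphism
$\Phi_U\colon U_F\to W_U$ and a continuous map $c_U\colon U_F\to\T$ such that
$d\circ\Phi_U=\sigma\circ d$, $r\circ\Phi_U=\sigma\circ r$ and
\begin{equation}\label{eq:local}
\varphi(f)(\Phi_U(\alpha))=c_U(\alpha)f(\alpha)
\qquad(f\in C_0(U),\ \alpha\in U_F).
\end{equation}
In particular, $W_U$ is a bisection, and $\Phi_U(\alpha)$ is its only element
with domain $\sigma(d(\alpha))$.
\end{lem}

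\begin{proof}
For $f\in C_0(U)$, evaluate $\varphi(f)^*\varphi(f)=\varphi(f^*f)$ at
$y\in H^{(0)}$. By \eqref{eq:square} and \eqref{eq:units},
\begin{equation}\label{eq:key}
\sum_{\delta\in H_y}|\varphi(f)(\delta)|^2=
\begin{cases}
|f(\alpha)|^2 & \text{if $y=\sigma(d(\alpha))$ with $\alpha\in U_F$,}\\
0 & \text{if $y\notin\sigma(d(U_F))$.}
\end{cases}
\end{equation}
Hence $d(W_U)=\sigma(d(U_F))$.

Take any $\alpha\in U_F$ and any $\delta\in W_U$ with
$d(\delta)=\sigma(d(\alpha))$.
The linear functional $f\mapsto\varphi(f)(\delta)$ on $C_0(U)$ is nonzero, and
by \eqref{eq:key} it vanishes whenever $f(\alpha)=0$.
So there is a scalar $t\neq0$ such that
\[
\varphi(f)(\delta)=tf(\alpha)\qquad(f\in C_0(U)).
\]
Choose $f\in C_0(U)$ with $f(\alpha)=1$. For every $h\in C_0(G^{(0)})$ we get
\[
t\,h(r(\alpha))=\varphi(hf)(\delta)=(\varphi(h)\varphi(f))(\delta)
=t\,\varphi(h)(r(\delta)).
\]
The left hand side is nonzero for some $h$, so $r(\delta)=\sigma(x)$ for some
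$x\in F$ by \eqref{eq:units}. Then $h(r(\alpha))=h(x)$ for all $h$.
Therefore $r(\alpha)=x\in F$ and $r(\delta)=\sigma(r(\alpha))$.

It follows that two elements of $W_U$ with the same domain have the same range.
In other words, the open set $W_UW_U^{-1}$ lies in $\Iso(H)$.
As $H$ is effective, it lies in $H^{(0)}$, which means that $d$ is injective on
$W_U$. Thus $d|_{W_U}$ is a homeomorphism onto $\sigma(d(U_F))$, and
\[
\Phi_U=(d|_{W_U})^{-1}\circ\sigma\circ d|_{U_F}
\]
is a homeomorphism of $U_F$ onto $W_U$.
In the notation of the previous paragraph we have $\Phi_U(\alpha)=\delta$, so
$r\circ\Phi_U=\sigma\circ r$, and \eqref{eq:local} holds with $c_U(\alpha)=t$.
Only $\Phi_U(\alpha)$ contributes to the sum in \eqref{eq:key} at
$y=\sigma(d(\alpha))$, so $|c_U(\alpha)|=1$.
Finally, $c_U$ is continuous, since for each $f\in C_0(U)$ it equals
$(\varphi(f)\circ\Phi_U)/f$ on the open subset of $U_F$ where $f\neq0$.
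\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Bis(G)$ covers $G$, the set $F$ is invariant by Lemma \ref{lem:local}.

Let $U,V\in\Bis(G)$ and $\alpha\in U_F\cap V_F$.
The element $\Phi_{U\cap V}(\alpha)$ lies in $W_{U\cap V}\subset W_U\cap W_V$
and has domain $\sigma(d(\alpha))$, so it equals both $\Phi_U(\alpha)$ and
$\Phi_V(\alpha)$.
Applying \eqref{eq:local} to $f\in C_0(U\cap V)$ with $f(\alpha)=1$, we get
$c_U(\alpha)=c_V(\alpha)$.
The sets $U_F$ form an open cover of $G_F$, so the maps $\Phi_U$ and $c_U$ glue
to a local homeomorphism $\Phi\colon G_F\to H$ and a continuous map
$c\colon G_F\to\T$.
Property (a) holds because $\Phi(U_F)=W_U$ and $\Phi(F)=W_{G^{(0)}}=Y$.

Next, let $\alpha\in U_F$ and $\beta\in V_F$ be composable.
Since $d(\Phi(\alpha))=\sigma(d(\alpha))=\sigma(r(\beta))=r(\Phi(\beta))$, the
product $\delta=\Phi(\alpha)\Phi(\beta)$ is defined.
Choose $f\in C_0(U)$ and $g\in C_0(V)$ with $f(\alpha)=g(\beta)=1$.
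Then $fg\in C_0(UV)$ and $(fg)(\alpha\beta)=1$.
As $\varphi(g)$ vanishes outside the bisection $W_V$, equations
\eqref{eq:product} and \eqref{eq:local} give
\[
\varphi(fg)(\delta)=\varphi(f)(\Phi(\alpha))\,\varphi(g)(\Phi(\beta))
=c(\alpha)c(\beta)\neq0.
\]
So $\delta$ is an element of $W_{UV}$ with domain $\sigma(d(\alpha\beta))$, that
is, $\delta=\Phi(\alpha\beta)$.
By \eqref{eq:local}, the left hand side is then $c(\alpha\beta)$.
Hence $\Phi$ and $c$ are groupoid homomorphisms.

The map $\varphi_{\Phi,c,U}$ is a linear isometric isomorphism, because $\Phi_U$
is a homeomorphism and $c$ is continuous with $|c|=1$.
For $f\in C_0(U)$, the functions $\varphi(f)$ and $\varphi_{\Phi,c,U}(q_U(f))$
agree on $W_U$ by \eqref{eq:local} and vanish elsewhere.
By Proposition \ref{prop:functions}, this proves (b).

For $f\in C_c(U)$, property (b) can be written as
\begin{equation}\label{eq:global}
\varphi(f)(\delta)=\sum_{\alpha\in\Phi^{-1}(\{\delta\})}c(\alpha)f(\alpha)
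\qquad(\delta\in H),
\end{equation}
where at most one term is nonzero.
By linearity, \eqref{eq:global} holds for all $f\in C_c(G)$, with finitely many
nonzero terms.
Every element of $C_c(G_F)$ is $q(f)$ for some $f\in C_c(G)$, and
$\widetilde{\varphi}(q(f))=\varphi(f)$. This proves (c).
\end{proof}

\begin{rem}
Since $q_U$ is surjective, (b) gives $\varphi(C_0(U))=C_0(W_U)$.
Thus $W_U$ is the bisection called $\psi(U)$ in \cite{Komura}.
There, this equality is obtained from the classification of slices and is the
starting point for the construction of $\Phi$. Here it is a consequence of the
theorem.
\end{rem}

\end{document}
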